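\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Orders, matrices, and automorphisms]{Elements of prime order,
irreducible matrices, and random automorphisms of surfaces and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

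\begin{abstract}
We give a short proof of Rivin's theorem that a random element of
$\SL(d,\Z)$ or $\Sp(d,\Z)$ has irreducible characteristic polynomial.
Instead of counting the matrices over a finite field with a given
characteristic polynomial, we use the fact that if a prime $\ell$ divides
the order of a finite group exactly once, then it divides the orders of at
least $1/\ell$ of the elements. The argument treats all powers of the matrix
together, and so shows directly that random mapping classes are
pseudo-Anosov and that random free group automorphisms are fully
irreducible. We also prove the underlying limit theorem for walks on graphs
without Fourier analysis.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{R}, I.~Rivin settled a question of I.~Kapovich on random mapping
classes by turning it into a question about matrices:

\begin{quotation}
Does a long random product of generators of $\SL(d,\Z)$ or $\Sp(d,\Z)$ have
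irreducible characteristic polynomial?
\end{quotation}

He showed that it does with probability tending to $1$, even when the
product is read off a walk on a labelled graph. His proof has two halves.
First, such products equidistribute in finite quotients; this is shown with
the Fourier transform on finite groups. Second, a definite proportion of the
matrices modulo $p$ have irreducible characteristic polynomial. For the
symplectic group this is quoted from the work of Borel and Chavdarov
\cite{Ch}, which estimates the number of matrices with each given
polynomial. The later treatments by Kowalski \cite{Ko} and by Lubotzky and
Meiri \cite[\S1]{LM2}, the latter being the shortest I know, rest on the
same count. Jouve, Kowalski and Zywina \cite{JKZ} generalize it using
maximal tori. Maher \cite{Ma} treats mapping classes geometrically, without
reference to characteristic polynomials.

The point of this note is that no such count is needed. We fix \emph{one}
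prime $\ell$, and use only primes $p$ for which $\ell$ divides
$(p-1)(p^2-1)\cdots(p^d-1)$ exactly once, in the last factor. Since $\ell$
sits in the last factor, a matrix whose order modulo $p$ is divisible by
$\ell$ has no invariant subspace. Since $\ell$ occurs only once, at least
$1/\ell$ of the matrices are of this kind, for a reason that applies to
every finite group.

The paper is arranged as follows; theorem numbers in \cite{R} refer to the
arXiv version.

Sections \ref{finite}--\ref{products} carry out the argument just described,
for $\SL$, $\GL$ and $\Sp$ at the same time. The main result is Theorem
\ref{main}, which contains Theorems 6.5, 7.2 and 8.2 of \cite{R}. The
equidistribution theorem it uses (Theorems 11.2 and 11.3 of \cite{R}) is
proved in Section \ref{walks}, by checking that a certain finite graph is
connected and aperiodic. Beyond basic algebra, these five sections need only
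Dirichlet's theorem, the Perron--Frobenius theorem and the textbook Fact
\ref{classical} to prove Theorem \ref{main}. They use no algebraic geometry,
no counting of polynomials, no computation of Galois groups and no
representation theory.

Rivin's other conclusions about matrices and automorphisms follow quickly.
Matrices of bounded height are treated in Theorem \ref{height}, where we
quote a lattice point theorem, as he does. Galois groups are treated in
Section \ref{galois}, and surfaces and free groups in Section \ref{autos}.
The Appendix derives from property $(\tau)$ the exponential rate announced
in \cite{R} (see also \cite{R2,Ko}). His auxiliary results on polynomials
with a prescribed coefficient are not needed, and are not reproved.

The general plan of reducing modulo many primes and passing to homology is
that of \cite{R}. Certifying irreducibility by a primitive prime divisor of
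$p^d-1$ is a standard device in computational group theory, used by Neumann
and Praeger \cite{NP}. Isaacs, Kantor and Spaltenstein \cite{IKS} estimated
the proportion of elements of order divisible by a given prime in classical
groups, and their bounds are sharper than ours. What I have not seen
elsewhere is the choice of $\ell$ first and $p$ afterwards, which makes the
order of the group the only input to the estimate. The use of common
neighbours in Section \ref{walks} is the idea behind Bufetov's strictly
irreducible Markov chains \cite{Bu}.

\section{Generalities on finite groups}
\label{finite}

The following lemma is a consequence of Frobenius' theorem on the solutions
of $y^m=1$ \cite{Fr}, but it has a direct proof.

\begin{lemma}
\label{roots}
Let $Q$ be a group of order $\ell m$, where $\ell$ is a prime not dividing
$m$. Then at least $|Q|/\ell$ elements of $Q$ have order divisible by
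$\ell$.
\end{lemma}

\begin{proof}
Take $x\in Q$ of order $\ell$, and let $C$ be its centralizer. The order of
$C/\langle x\rangle$ divides $m$, so $y^m\in\langle x\rangle$ for every
$y\in C$. Since $(yx^i)^m=y^mx^{im}$ and $\ell\nmid m$, each coset of
$\langle x\rangle$ in $C$ contains an $m$-th root of $x$. So $x$ has at
least $|C|/\ell$ such roots, and so does each of its $|Q|/|C|$ conjugates.
This gives $|Q|/\ell$ elements whose $m$-th power has order $\ell$.
\end{proof}

\section{Classical groups and a choice of primes}
\label{groups}

Throughout, $d\ge2$, and $\Gamma$ is one of $\SL(d,\Z)$, $\GL(d,\Z)$ and,
for even $d$, $\Sp(d,\Z)$. The symplectic form is written $\omega$.

\begin{fact}[See \cite{Gr}]
\label{classical}
For a prime $p\ge5$, the groups $\SL(d,\F_p)$ and $\Sp(d,\F_p)$ are perfect.
The first is generated by the elementary matrices, and the second by the
maps $u\mapsto u+\omega(u,v)v$. Their orders are, respectively,
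\[
p^{d(d-1)/2}\prod_{i=2}^{d}(p^i-1)
\qquad\text{and}\qquad
p^{d^2/4}\prod_{i=1}^{d/2}(p^{2i}-1).
\]
\end{fact}

Fix a prime $\ell>d^2$ with $\ell\equiv1\pmod d$. The group
$(\Z/\ell^2\Z)^\times$ is cyclic of order $\ell(\ell-1)$, so it has an
element $a$ of order $d\ell$. Let $\cP$ be the set of primes $p$ with
\[
p\equiv a \pmod{\ell^2},\qquad p\equiv1\pmod{2d}.
\]
This set is infinite by Dirichlet's theorem. Every $p\in\cP$ has order
$d\ell$ modulo $\ell^2$, hence order $d$ modulo $\ell$, so
\begin{equation}
\label{once}
\ell\nmid p^i-1\ \ (0<i<d),\qquad \ell\mid p^d-1,\qquad \ell^2\nmid p^d-1.
\end{equation}

For $p\in\cP$, let $Q_p$ be the image of $\Gamma$ in $\PGL(d,\F_p)$.

\begin{lemma}
\label{quotients}
The group $Q_p$ is $\SL(d,\F_p)$ or $\Sp(d,\F_p)$ modulo scalars. It is
perfect, and $\ell$ divides its order exactly once. For distinct
$p_1,\dots,p_k\in\cP$, the map $\Gamma\to Q_{p_1}\times\dots\times Q_{p_k}$
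is onto.
\end{lemma}

\begin{proof}
Each generator in Fact \ref{classical} lifts to a matrix $1+E\in\Gamma$ with
$E^2=0$. This gives the first assertion for $\SL$ and $\Sp$. The group
$\GL(d,\Z)$ has the same image as $\SL(d,\Z)$, because $-1$ is a $d$-th
power in $\F_p$ when $p\equiv1\pmod{2d}$. The second assertion follows from
Fact \ref{classical} and \eqref{once}, since the number of scalars divides
$p-1$. Finally, take $b\equiv1\pmod{p_i}$ divisible by all the other $p_j$.
The matrices $(1+E)^b=1+bE$ then generate the $i$-th factor and are trivial
in the others.
\end{proof}

\section{Applications to integer matrices}
\label{matrices}

Call $\gamma\in\Gamma$ \emph{irreducible} if its characteristic polynomial
is irreducible over $\Z$, and \emph{fully irreducible} if $\gamma^n$ is
irreducible for all $n\ge1$.

\begin{lemma}
\label{certificate}
If, for some $p\in\cP$, the image of $\gamma$ in $Q_p$ has order divisible
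by $\ell$, then $\gamma$ is fully irreducible.
\end{lemma}

\begin{proof}
A reducible matrix preserves a subspace of $\F_p^d$ of some dimension
$0<e<d$. The stabilizer of that subspace in $\GL(d,\F_p)$ has order
\[
p^{e(d-e)}\,|\GL(e,\F_p)|\,|\GL(d-e,\F_p)|,
\]
which is prime to $\ell$ by \eqref{once}. Hence $\gamma$ is irreducible, and
for the same reason so is $\gamma^r$ whenever $\ell\nmid r$.

Now let $n$ be arbitrary. The eigenvalues of $\gamma$ are distinct and
conjugate over $\Q$. Their $n$-th powers are therefore conjugate, and it
suffices to show that these too are distinct. If they are not, some ratio
$\alpha/\beta$ of distinct eigenvalues is a root of unity, of order $r$ say.
Then
\[
\varphi(r)\le[\Q(\alpha,\beta):\Q]\le d(d-1)<\ell-1,
\]
so $\ell\nmid r$ and $\gamma^r$ is irreducible. But $\gamma^r$ has the
repeated eigenvalue $\alpha^r=\beta^r$, a contradiction.
\end{proof}

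\begin{definition}
A set $Z\subseteq\Gamma$ is \emph{sifted} if there is a $\delta>0$ such
that, for all large $p\in\cP$, the image of $Z$ in $Q_p$ has at most
$(1-\delta)|Q_p|$ elements.
\end{definition}

Lemmas \ref{roots}, \ref{quotients} and \ref{certificate} combine to give:

\begin{corollary}
\label{sifted}
The elements of $\Gamma$ which are not fully irreducible form a sifted set,
with $\delta=1/\ell$.
\end{corollary}

\section{Random products and matrices of bounded height}
\label{products}

Let $G$ be a finite undirected graph with vertex set $V$, with loops and
multiple edges allowed. We assume that $G$ is \emph{primitive}: some power
of its adjacency matrix $A$ has only positive entries. Each vertex $v$ is
labelled by an element $t_v$ of a group, and the labels are assumed to
generate the group. A \emph{random product of length $N$} is
$t_{v_N}\cdots t_{v_1}$, where $v_1,\dots,v_N$ are the vertices of a
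uniformly chosen walk on $G$. The endpoints of the walk may be either free
or prescribed.

\begin{example}
The complete graph with a loop at each vertex gives all words of length $N$
in a finite generating set, which need not be symmetric. With two or more
generators and their formal inverses as labels, deleting the edges between
inverse letters gives the reduced words. The limits below also hold for
words of length at most $N$, by averaging.
\end{example}

We will use Theorem \ref{equi}, according to which random products become
uniformly distributed in any finite perfect group.

\begin{theorem}
\label{main}
Let $\Gamma$ be $\SL(d,\Z)$, $\GL(d,\Z)$ or $\Sp(d,\Z)$. With probability
tending to $1$ as $N\to\infty$, a random product of length $N$ in $\Gamma$
and all its positive powers have irreducible characteristic polynomials.
\end{theorem}

\begin{proof}
By Corollary \ref{sifted}, it is enough to show that the probability of
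landing in a sifted set $Z$ tends to $0$. Take distinct large primes
$p_1,\dots,p_k\in\cP$. The image of $Z$ fills a proportion at most
$(1-\delta)^k$ of $Q=Q_{p_1}\times\dots\times Q_{p_k}$. By Lemma
\ref{quotients}, $Q$ is perfect and is generated by the images of the
labels. By Theorem \ref{equi}, the upper limit of our probability is at most
$(1-\delta)^k$, and $k$ is arbitrary.
\end{proof}

\begin{theorem}
\label{height}
Let $\Gamma$ be $\SL(d,\Z)$ or $\Sp(d,\Z)$. Among the elements of $\Gamma$
with entries at most $B$ in absolute value, the proportion which are fully
irreducible tends to $1$ as $B\to\infty$.
\end{theorem}

\begin{proof}
For any fixed $q$ and any norm, the elements of $\Gamma$ of norm at most $B$
become equidistributed among the cosets of the kernel of reduction modulo
$q$. This is \cite[Theorem 3.2]{NS}, and goes back to \cite{DRS,EM}. Use it,
with $q=p_1\cdots p_k$, in place of Theorem \ref{equi} in the last proof.
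\end{proof}

\section{The Galois group}
\label{galois}

Nothing else in the paper depends on this section. The argument is van der
Waerden's, with cycle types chosen so that a linear factor absorbs the
condition on the determinant.

\begin{theorem}
For $\Gamma=\SL(d,\Z)$, in the setting of either Theorem \ref{main} or
Theorem \ref{height}, the characteristic polynomial has Galois group $S_d$
with probability tending to $1$.
\end{theorem}

\begin{proof}
We know that the Galois group is transitive with probability tending to $1$,
so we may assume $d\ge3$. A transitive group containing a $(d-1)$-cycle is
doubly transitive, and if it also contains a transposition it is $S_d$. By
Dedekind's theorem, these permutations are present if the polynomial is
squarefree with irreducible factors of degrees $(d-1,1)$ modulo one prime,
and squarefree with factors of degrees $(2,1,\dots,1)$ modulo another. Both
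patterns are unchanged when a matrix is multiplied by a scalar. So it
suffices to show that each occurs for a proportion of $\SL(d,\F_p)$ bounded
away from $0$ as $p\to\infty$: the matrices in $\Gamma$ which never show a
given pattern then form a sifted set.

Let $f\in\F_p[x]$ be monic of degree $d$ with $f(0)=(-1)^d$. Only
polynomials in the companion matrix of $f$ commute with it, so its
$\GL(d,\F_p)$-conjugacy class has at least
\[
p^{-d}\,|\GL(d,\F_p)|\ \ge\ \tfrac12\,p^{1-d}\,|\SL(d,\F_p)|
\]
elements. It remains to find $\gg p^{d-1}$ such $f$ with each pattern. For
the first, take any of the $\sim p^{d-1}/(d-1)$ monic irreducible
polynomials of degree $d-1$; the linear factor is then determined. For the
second, take any of the $(p^2-p)/2$ monic irreducible quadratics, and any of
the $\sim p^{d-3}/(d-2)!$ sets of $d-2$ distinct roots with the required
nonzero product.
\end{proof}

\section{Automorphisms of surfaces and free groups}
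\label{autos}

\begin{theorem}
\label{surfaces}
In the mapping class group of a closed orientable surface of genus $g\ge1$,
a random product of length $N$ is pseudo-Anosov (Anosov, if $g=1$) with
probability tending to $1$.
\end{theorem}

\begin{proof}
The action on homology maps the group onto $\Sp(2g,\Z)$. By the
Nielsen--Thurston classification, a class which is not pseudo-Anosov has a
positive power preserving an oriented essential simple closed curve (see
\cite{FM} for both facts). If the curve does not separate, this power fixes
a nonzero homology class. If it separates, the power preserves the homology
of either side, which is a nonzero proper direct summand. In both cases the
action on homology is not fully irreducible, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The Casson--Bleiler conditions, checked separately in
\cite[Theorem 8.2]{R}, all follow from full irreducibility. Indeed, if the
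characteristic polynomial is cyclotomic, or is a polynomial in $x^k$ with
$k>1$, then some power of the matrix has a repeated eigenvalue.
\end{remark}

An automorphism of the free group $F_n$ is \emph{fully} (or \emph{strongly})
\emph{irreducible} if none of its positive powers carries a nontrivial
proper free factor to a conjugate of itself.

\begin{theorem}
\label{free}
For $n\ge2$, a random product of length $N$ in $\Aut(F_n)$ or $\Out(F_n)$ is
fully irreducible with probability tending to $1$.
\end{theorem}

\begin{proof}
Abelianization maps both groups onto $\GL(n,\Z)$. A nontrivial proper free
factor preserved up to conjugacy gives an invariant nonzero proper direct
summand of $\Z^n$. Now apply Theorem \ref{main}.
\end{proof}

\section{Walks on labelled graphs}
\label{walks}

It remains to prove the equidistribution theorem. The graph $G$ is as in
Section \ref{products}.

\begin{theorem}
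\label{equi}
Suppose that the labels $t_v$ generate a finite group $Q$, and that no
nontrivial homomorphism $Q\to\C^\times$ takes the same value on all of them
(this is automatic if $Q$ is perfect). Then there is a $c<1$ such that a
random product of length $N$, with free or prescribed endpoints, equals any
given element of $Q$ with probability $1/|Q|+O(c^N)$.
\end{theorem}

Let $D$ be the directed graph on $V\times Q$ with $A_{uv}$ arrows from
$(u,x)$ to $(v,t_vx)$. The walks on $G$ from $i$ to $j$ with product $x$
correspond exactly to the paths in $D$ from $(i,t_i)$ to $(j,x)$.

\begin{lemma}
\label{lift}
The graph $D$ is strongly connected and aperiodic.
\end{lemma}

\begin{proof}
Going along an edge of $G$ and back $|Q|$ times returns us to the same
vertex of $D$. So every arrow lies on a cycle, and the components of $D$ are
strongly connected.

If the lemma fails, there are a nonconstant $f\colon V\times Q\to\C^\times$
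and a $z\in\C^\times$ such that
\begin{equation}
\label{eigen}
f(v,t_vx)=z\,f(u,x)\qquad\text{whenever $u$ and $v$ are adjacent.}
\end{equation}
Indeed, if $D$ is disconnected, take $z=1$ and $f$ constant on components.
If $D$ is connected with period $h>1$, take $z=e^{2\pi i/h}$ and $f=z^k$ on
the $k$-th cyclic class.

The left side of \eqref{eigen} does not involve $u$, so $f(u,x)=f(u',x)$
whenever $u$ and $u'$ have a common neighbour. Since $G$ is primitive, any
two vertices are joined by a walk with an even number of edges. Hence
$f(u,x)=F(x)$ depends only on $x$, and $F(t_vx)=zF(x)$ for all $v$ and $x$.
Scale so that $F(1)=1$. Every element of $Q$ is a product of labels, and $F$
equals $z^k$ on any product of $k$ labels. So $F$ is a nontrivial
homomorphism taking the value $z$ on every label, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Let $M$ be the adjacency matrix of $D$. By Lemma \ref{lift} and the
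Perron--Frobenius theorem \cite[Chapter 1]{Se}, there are $\lambda>0$ and
$c<1$ such that
\[
(M^N)_{\xi\eta}=\lambda^N\bigl(r_\xi s_\eta+O(c^N)\bigr),
\]
where $r$ is a positive vector, and $s$ is the unique positive left
eigenvector of $M$ whose entries sum to $1$. The maps $(v,x)\mapsto(v,xy)$
are automorphisms of $D$, so they fix $s$. Thus $s_{(j,x)}$ does not depend
on $x$. The number of walks of length $N$ from $i$ to $j$ with product $x$
is therefore $\lambda^N(\kappa_{ij}+O(c^N))$, with $\kappa_{ij}>0$
independent of $x$. This proves the theorem for prescribed endpoints, and
summing over $i$ and $j$ proves it for free ones.
\end{proof}

\appendix

\section{The speed of convergence}

We feed Lemmas \ref{roots} and \ref{certificate} into the second moment
sieve of Lubotzky and Meiri \cite{LM1}. As in \cite{R2,Ko,LM1}, the extra
input is property $(\tau)$, which comes from property $(T)$ when $d\ge3$ and
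from Selberg's theorem when $d=2$.

\begin{fact}[See \cite{BHV,Lu}]
\label{tau}
Let the finite set $\Sigma$ generate a subgroup $\Gamma_0$ of finite index
in $\Gamma$. There is an $\epsilon>0$ with the following property. If
$\Gamma_0\to Q$ is a surjection factoring through reduction modulo a
positive integer, and $F\colon Q\to\C$ has sum zero, then
$\|\sigma F-F\|_2\ge\epsilon\|F\|_2$ for some $\sigma\in\Sigma$, acting by
translation.
\end{fact}

\begin{theorem}
For uniformly random words of length $N$ in a finite symmetric generating
set $S$, the probabilities of failure in Theorems \ref{main},
\ref{surfaces} and \ref{free} decay exponentially in $N$.
\end{theorem}

\begin{proof}
It suffices to treat Theorem \ref{main}, allowing repetitions in $S$. Let
$\gamma$ be the random word, and let $Q=Q_p\times Q_{p'}$ for distinct
$p,p'\in\cP$. The elements $s^{-1}s'$, with $s,s'\in S$, generate a subgroup
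of index at most $2$ in $\Gamma$, and this subgroup maps onto $Q$ because
$Q$ is perfect. Let $T$ be the average of the translations by $S$. For a
unit vector $F$ of sum zero, Fact \ref{tau} gives
\[
1-\|TF\|_2^2=\frac1{2|S|^2}\sum_{s,s'}\|sF-s'F\|_2^2
\ge\frac{\epsilon^2}{2|S|^2}.
\]
So there is a $c\in(0,1)$, independent of $p$ and $p'$, such that
\begin{equation}
\label{gap}
|\mathbb{E}\,F(\gamma)|=|T^NF(1)|\le c^N\|F\|_2
\qquad\text{for all $F$ of sum zero.}
\end{equation}

Let $X_p$ be the indicator function of the elements of $Q_p$ of order
divisible by $\ell$, and let $\delta_p\ge1/\ell$ be its mean on $Q_p$. Put
$Y=\sum(X_p(\gamma)-\delta_p)$, the sum being over the $k$ primes of $\cP$
up to $y$. For $p\ne p'$, the function $(X_p-\delta_p)(X_{p'}-\delta_{p'})$
on $Q$ has sum zero and norm at most $|Q|^{1/2}\le y^{d^2}$. Hence
$\mathbb{E}\,Y^2\le k+k^2y^{d^2}c^N$, by \eqref{gap}. If $\gamma$ is not
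fully irreducible, then $Y\le-k/\ell$ by Lemma \ref{certificate}. By
Chebyshev's inequality, this has probability at most
$\ell^2(1/k+y^{d^2}c^N)$. Take $y=c^{-N/(2d^2)}$. Since $k\gg y/\log y$ by
the prime number theorem for progressions, both terms are exponentially
small.
\end{proof}

\end{document}
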